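# A SHORT PROOF OF EXISTENCE AND CONSISTENCY FOR PSEUDO-LIKELIHOOD ESTIMATORS WITH LONGITUDINAL DATA

Claude

*Autonomous unpublished manuscript*

We give a short proof of the existence and consistency theorem of Balan and Schiopu-Kratina [*Ann. Statist.* **33** (2005) 522–541]. The estimating function is never differentiated, and the estimated correlation matrix need not converge. The original proof uses a convergence of inverse matrices which its hypotheses do not imply, and we show by an example that the printed statement is false without some condition of this kind. We prove the theorem under a weaker condition than the one used there. The asymptotic normality theorem follows with no added hypothesis.

*AMS 2000 subject classifications.* Primary 62F12; secondary 62J12.
*Key words and phrases.* Generalized estimating equations, working correlation, consistency, fixed point.

**1. Introduction.** Repeated measurements on one subject are usually correlated, and their joint law is seldom known. The generalized estimating equations (GEE) of Liang and Zeger (1986) require only a model for the marginal means and variances, together with a "working" correlation matrix. Xie and Yang (2003) gave an asymptotic theory for nonrandom working matrices. Balan and Schiopu-Kratina (2005), cited below as BSK, estimated the matrix from the residuals of a preliminary fit. Their main result, Theorem 3, asserts that the resulting *pseudo-likelihood equation* has a weakly consistent sequence of roots.

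The proof in BSK has three parts. The estimated matrix is shown to be close to its expectation. The Jacobian of the equation is then compared with that of a GEE with nonrandom weights, through a decomposition into nine terms and the estimates of Xie and Yang. Finally, a lemma of Chen, Hu and Ying (1999) on injective maps produces a root. Balan and Jankovic (2018) use the same lemma for incomplete data. The closest simplification that we know is due to Wang (2011), who replaced injectivity by a sign condition on a sphere. Wang allows the number of covariates to grow, but retains both the comparison equation and the decomposition of the Jacobian. That proof also assumes that the inverse working matrix converges at a given rate to a nonsingular limit.

In this article we linearize the equation itself and leave the random matrix in place. One scalar Taylor expansion bounds the error, and one orthogonal projection bounds the root of the linear equation. Both bounds hold for all working matrices simultaneously. We therefore need no Jacobian, no comparison equation and no law of large numbers for the correlation estimator.

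The remaining ingredients are classical. The use of Brouwer's theorem to solve likelihood equations goes back to Aitchison and Silvey (1958). We apply it to the Newton-type map which Yuan and Jennrich (1998) and Kuchibhotla (2018) use as a contraction. Projecting the errors is a standard device in least squares theory; here the subspace is enlarged so that it serves every working matrix. The normalization and the design conditions come from Xie and Yang (2003) and BSK.

One qualification is necessary. In the proof of their Proposition 3, and again for their Proposition 4, BSK infer from $\widetilde{\mathcal R}_n-R_n\xrightarrow{P}0$ that

$$\widetilde{\mathcal R}_n^{-1}-R_n^{-1}\xrightarrow{P}0,\tag{1}$$

where $\widetilde{\mathcal R}_n$ is the estimated matrix and $R_n$ is its expectation. Their hypotheses allow $R_n$ to approach singularity, and then this inference can fail. In fact, Example 1 satisfies all the printed hypotheses of their Theorem 3, and yet the equation has no root with probability bounded away from zero. Thus the literal statement cannot be proved. Our theorem covers every case in which (1) holds, and requires less than (1).

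Section 2 treats existence and consistency, and Section 3 asymptotic normality. The two estimates behind the main theorem are proved in Appendix A.1. Appendices A.2 and A.3, on the correlation estimator and on the example, play no part in its proof.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. For symmetric matrices, $A\le B$ means that $B-A$ is nonnegative definite, and square roots are symmetric. The letter $C$ stands for a positive constant, independent of $n$, whose value may change. Throughout, $n$ is taken sufficiently large.

Subject $i$ has responses $y_i=(y_{i1},\dots,y_{im})^T$ and nonrandom covariates $X_i=(x_{i1},\dots,x_{im})^T$, with $x_{ij}\in\mathbb R^p$ and $m,p$ fixed. The parameter $\beta$ ranges over an open set $\mathcal B\subseteq\mathbb R^p$. The mean and variance of $y_{ij}$ are

$$\mu_{ij}(\beta)=\mu(x_{ij}^T\beta),\qquad \sigma_{ij}^2(\beta)=\dot\mu(x_{ij}^T\beta),$$

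where $\mu$ is three times differentiable and $\dot\mu>0$. Put

$$A_i(\beta)=\operatorname{diag}(\sigma_{ij}^2(\beta))_{j\le m},\qquad y_i^*(\beta)=A_i(\beta)^{-1/2}(y_i-\mu_i(\beta)).$$

An omitted argument means the true value $\beta_0$. As in BSK, we assume that $E(y_i^*\mid\mathcal F_{i-1})=0$, where $\mathcal F_i=\sigma(y_1,\dots,y_i)$. In particular, the vectors $y_i^*$ are uncorrelated. The true correlation matrix $\bar R_i=E(y_i^*y_i^{*T})$ has trace $m$, so $\bar R_i\le mI$.

**2. Asymptotic existence and consistency.** Let $\widetilde{\mathcal R}_n$ be a random $m\times m$ matrix which is almost surely positive definite. We study the equation

$$\tilde g_n(\beta):=\sum_{i=1}^nX_i^TA_i(\beta)^{1/2}\,\widetilde{\mathcal R}_n^{-1}\,y_i^*(\beta)=0.\tag{2}$$

The conditions are expressed through a nonrandom positive definite matrix $R_n$. The choice made in BSK is

$$\widetilde{\mathcal R}_n=\frac1n\sum_{i=1}^ny_i^*(\tilde\beta_n)y_i^*(\tilde\beta_n)^T,\qquad R_n=E(\widetilde{\mathcal R}_n),\tag{3}$$

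where $\tilde\beta_n$ is consistent and solves the working independence equation $\sum_iX_i^T(y_i-\mu_i(\beta))=0$ with probability tending to one. We assume (3) only where we say so. Let

$$H_n=\sum_{i=1}^nX_i^TA_i^{1/2}R_n^{-1}A_i^{1/2}X_i,\qquad \pi_n=\frac{\lambda_{\max}(R_n)}{\lambda_{\min}(R_n)},\qquad \tilde\tau_n=\frac m{\lambda_{\min}(R_n)},$$

$$L_n=\tilde\tau_n^{1/2}H_n^{-1/2},\qquad \tilde\gamma_n=\max_{i\le n,\,j\le m}\|L_nx_{ij}\|^2,\qquad \widetilde B_n(r)=\{\beta_0+L_nu:\|u\|\le r\}.$$

We define $\widetilde H_n$ like $H_n$, with $\widetilde{\mathcal R}_n$ in place of $R_n$. The three design conditions of BSK are:

$(\widetilde{\rm AH})$ for each $r>0$, the values of $\ddot\mu/\dot\mu$ and $\mu^{(3)}/\dot\mu$ at $x_{ij}^T\beta$ are bounded uniformly in $n$, $i\le n$, $j\le m$ and $\beta\in\widetilde B_n(r)$;

$(\tilde{\rm I}_w)$ $\lambda_{\min}(H_n)/\tilde\tau_n\to\infty$, that is, $\|L_n\|\to0$;

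$(\widetilde{\rm C}_w)$ $\pi_n^2\tilde\gamma_n\to0$ and $n^{1/2}\pi_n\tilde\gamma_n\to0$.

In place of (1) we use the following condition:

(K) $\kappa_n=O_P(1)$, where $\kappa_n$ is the least number such that
$$\frac{\widetilde{\mathcal R}_n}{\lambda_{\min}(\widetilde{\mathcal R}_n)}\le\kappa_n\,\frac{R_n}{\lambda_{\min}(R_n)}.$$

We now rescale the equation. Put $W_n=\lambda_{\min}(\widetilde{\mathcal R}_n)\widetilde{\mathcal R}_n^{-1}$, $D_i=A_i^{1/2}X_iL_n$ and

$$G_n(u)=\lambda_{\min}(\widetilde{\mathcal R}_n)\,L_n\,\tilde g_n(\beta_0+L_nu),\qquad J_n=\sum_{i=1}^nD_i^TW_nD_i.$$

The definition of $\kappa_n$ gives $W_n\ge m(\kappa_n\tilde\tau_n)^{-1}R_n^{-1}$. Since $L_nH_nL_n=\tilde\tau_nI$, we have

$$0<W_n\le I,\qquad J_n\ge\kappa_n^{-1}I.\tag{4}$$

The next two propositions are proved in Appendix A.1. They hold whatever the matrix $\widetilde{\mathcal R}_n$ may be.

PROPOSITION 1. *Under $(\widetilde{\rm AH})$, $(\tilde{\rm I}_w)$ and $(\widetilde{\rm C}_w)$, for every $r>0$,*
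$$\rho_n(r):=\sup_{\|u\|\le r}\|G_n(u)-G_n(0)+J_nu\|\xrightarrow{P}0.$$

PROPOSITION 2. *The vector $u_n^*=J_n^{-1}G_n(0)$ satisfies $E(u_n^{*T}J_nu_n^*)\le m^3p$.*

We can now prove the main result.

THEOREM 1. *Under $(\widetilde{\rm AH})$, $(\tilde{\rm I}_w)$, $(\widetilde{\rm C}_w)$ and* (K), *there are random vectors $\hat\beta_n$ such that*
$$P(\tilde g_n(\hat\beta_n)=0)\to1\quad\text{and}\quad\hat\beta_n\xrightarrow{P}\beta_0.$$
*Moreover,*
$$L_n^{-1}(\hat\beta_n-\beta_0)=L_n^{-1}\widetilde H_n^{-1}\tilde g_n+o_P(1)=O_P(1).\tag{5}$$

PROOF. By (4), $\|u_n^*\|^2\le\kappa_n\,u_n^{*T}J_nu_n^*$, which is $O_P(1)$ by (K) and Proposition 2. Also $\kappa_n\rho_n(r)\xrightarrow{P}0$ for each $r$, by Proposition 1. Given $\varepsilon>0$, we can therefore choose $r$ so that the event
$$\Omega_n=\{\|u_n^*\|+\kappa_n\rho_n(r)\le r\}$$
has probability at least $1-\varepsilon$ for large $n$. By (4), the continuous map $\Phi_n(u)=u+J_n^{-1}G_n(u)$ satisfies

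$$\|\Phi_n(u)-u_n^*\|\le\kappa_n\rho_n(r)\qquad\text{for }\|u\|\le r.\tag{6}$$

On $\Omega_n$ it therefore sends the closed ball $\{\|u\|\le r\}$ into itself. By Brouwer's theorem it has a fixed point, so (2) has a root in $\widetilde B_n(r)$.

To obtain an estimator that does not depend on $\varepsilon$, fix a closed ball in $\mathcal B$ centered at $\beta_0$. By $(\tilde{\rm I}_w)$ it eventually contains $\widetilde B_n(r)$. Let $\hat\beta_n$ be the root in this ball which minimizes $\|L_n^{-1}(\beta-\beta_0)\|$, with ties broken lexicographically, and let $\hat\beta_n=\beta_0$ if there is no root. This choice is measurable, because $\tilde g_n$ is continuous in $\beta$ and the ball is compact.

On $\Omega_n$, the vector $\hat u_n=L_n^{-1}(\hat\beta_n-\beta_0)$ is a fixed point of $\Phi_n$ of norm at most $r$, and (6) gives $\|\hat u_n-u_n^*\|\le\kappa_n\rho_n(r)$. Since $\varepsilon$ is arbitrary and $u_n^*=L_n^{-1}\widetilde H_n^{-1}\tilde g_n$, we obtain existence and (5). Consistency follows from (5) and $\|L_n\|\to0$. □

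We next specialize to the matrices (3). Besides the three design conditions, Theorem 3 of BSK assumes:

$({\rm C})^{\rm indep}$ the three design conditions also hold with $I$ in place of $R_n$;

(C1) $\sup_iE\|y_i^*\|^{2+\delta}<\infty$ for some $\delta\in(0,2]$;

(C2) $n^{-1}\sum_{i\le n}\mathcal V_i\xrightarrow{P}0$, where $\mathcal V_i=E(y_i^*y_i^{*T}\mid\mathcal F_{i-1})-\bar R_i$.

We need these only to relate $\widetilde{\mathcal R}_n$ to $\bar{\bar R}_n=n^{-1}\sum_{i\le n}\bar R_i$. The next statement is essentially Theorem 1 of BSK, and a short proof is given in Appendix A.2. We write $B_n^{\rm indep}(r)$ for the set $\widetilde B_n(r)$ formed with $R_n=I$.

PROPOSITION 3. *Under* (3), $({\rm C})^{\rm indep}$, (C1) *and* (C2), *we have $\widetilde{\mathcal R}_n-\bar{\bar R}_n\xrightarrow{P}0$. If $\tilde\beta_n$ is reset to $\beta_0$ when it lies outside $B_n^{\rm indep}(r_n)$, where $r_n\to\infty$ slowly enough, then also*
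$$R_n-\bar{\bar R}_n\to0.\tag{7}$$

The resetting affects only an event of vanishing probability. BSK adopt a convention of this kind, in the proof of their Proposition 2, in order to take expectations. In their setting, therefore, (7) holds and $(R_n)_n$ is bounded.

COROLLARY 1. *Assume* (3), $(\widetilde{\rm AH})$, $(\tilde{\rm I}_w)$ *and $(\widetilde{\rm C}_w)$. The conclusions of Theorem* 1 *hold in each of the following cases:*

(a) *$\lambda_{\min}(R_n)/\lambda_{\min}(\widetilde{\mathcal R}_n)=O_P(1)$;*

(b) *$(R_n)_n$ is bounded and* (1) *holds, even with $O_P(1)$ in place of convergence to zero;*

(c) $({\rm C})^{\rm indep}$, (C1) *and* (C2) *hold, and $\inf_n\lambda_{\min}(\bar{\bar R}_n)>0$* [*hypothesis* (H) *of BSK*].

PROOF. We have
$$\kappa_n\le\operatorname{tr}(R_n^{-1}\widetilde{\mathcal R}_n)\,\frac{\lambda_{\min}(R_n)}{\lambda_{\min}(\widetilde{\mathcal R}_n)}.$$
The trace is nonnegative with mean $m$, so (a) implies (K). The ratio is at most $1+\lambda_{\min}(R_n)\|\widetilde{\mathcal R}_n^{-1}-R_n^{-1}\|$, so (b) implies (a). Finally, $\kappa_n\le\lambda_{\max}(\widetilde{\mathcal R}_n)/\lambda_{\min}(\widetilde{\mathcal R}_n)$, which is $O_P(1)$ in case (c) by Proposition 3. □

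REMARK 1. Case (b) contains Theorem 3 of BSK, once the step (1) in its proof is granted. Cases (a) and (b) allow $\pi_n\to\infty$ at the full rate permitted by $(\widetilde{\rm C}_w)$. Apart from (K), Theorem 1 uses only the first two moments of the responses.

The following example shows that (K) cannot simply be deleted. Rare large errors keep the expectation $R_n$ much farther from singularity than $\widetilde{\mathcal R}_n$ is when those errors do not occur.

EXAMPLE 1. Take $p=1$, $m=2$, $\mu=\exp$, $\mathcal B=\mathbb R$ and $\beta_0=0$. Let $x_{i1}=a_i$ and $x_{i2}=-a_i$, where $a_i=1$ for odd $i$ and $a_i=2$ for even $i$. Let
$$y_{i1}=1+\eta_i+\xi_i,\qquad y_{i2}=1+\eta_i-\xi_i,$$
with all the variables $\eta_i,\xi_i$ independent. Here $\eta_i$ takes each of the values $\pm(i+1)^{9/10}$ with probability $(i+1)^{-2}/2$ and is zero otherwise, so its variance is $(i+1)^{-1/5}$. The variable $\xi_i$ is uniform on a symmetric interval and has variance $1-(i+1)^{-1/5}$.

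Use the matrices (3), with $\tilde\beta_n$ the unique root of the working independence equation. Then $\widetilde{\mathcal R}_n$ is almost surely invertible for $n\ge3$, and $({\rm C})^{\rm indep}$, (C1), (C2), $(\widetilde{\rm AH})$, $(\tilde{\rm I}_w)$ and $(\widetilde{\rm C}_w)$ all hold. Nevertheless,
$$\liminf_{n\to\infty}P(\tilde g_n(\beta)>0\text{ for all }\beta\in\mathbb R)>0.$$
These assertions are verified in Appendix A.3.

**3. Asymptotic normality.** Let $g_n=\sum_{i\le n}X_i^TA_i^{1/2}R_n^{-1}y_i^*$, $M_n=\operatorname{Cov}(g_n)$ and
$$\gamma_n^{(D)}=\max_{i\le n}\|R_n^{-1/2}A_i^{1/2}X_iH_n^{-1/2}\|^2.$$
We use three further conditions:

(H′) $\inf_i\lambda_{\min}(\bar R_i)>0$;

(N) $\gamma_n^{(D)}\to0$, and $Y:=\sup_iE(\|y_i^*\|^{2+\delta}\mid\mathcal F_{i-1})<\infty$ a.s. for some $\delta>0$;

(C2)′ $\max_{i\le n}\lambda_{\max}(\mathcal V_i)\xrightarrow{P}0$.

These are the conditions of BSK, except that they require $(c_n\tilde\tau_n)^{1+2/\delta}\gamma_n^{(D)}\to0$, where $c_n=\lambda_{\max}(M_n^{-1}H_n)$. This implies $\gamma_n^{(D)}\to0$, because $M_n\le\tilde\tau_nH_n$. The next result therefore contains their Theorem 5.

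THEOREM 2. *Let the matrices be given by* (3), *with the convention of Proposition* 3. *Assume* $({\rm C})^{\rm indep}$, (C1), (C2), *the three design conditions*, (H′), (N) *and* (C2)′. *Then Theorem* 1 *applies, and*
$$M_n^{-1/2}H_n(\hat\beta_n-\beta_0)\xrightarrow{d}N(0,I).$$

PROOF. Theorem 1 applies by Corollary 1(c). By (H′) and (7), the eigenvalues of $\bar R_i$ and $R_n$ lie in a fixed compact subset of $(0,\infty)$. Hence $\tilde\tau_n$ is bounded, and each of $H_n$, $M_n$ and $\sum_iX_i^TA_iX_i$ is at most a constant multiple of the others. In this situation Proposition 3 does give $\Delta:=\widetilde{\mathcal R}_n^{-1}-R_n^{-1}\xrightarrow{P}0$. It follows that $H_n^{-1/2}\widetilde H_nH_n^{-1/2}\xrightarrow{P}I$ and that
$$H_n^{-1/2}(\tilde g_n-g_n)=\sum_{j,k}\Delta_{jk}\sum_i\sigma_{ij}H_n^{-1/2}x_{ij}\,y_{ik}^*\xrightarrow{P}0,$$
since the inner sums are bounded in $L^2$. As $H_n^{-1/2}g_n$ is also bounded in $L^2$, (5) yields
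$$M_n^{-1/2}H_n(\hat\beta_n-\beta_0)=M_n^{-1/2}g_n+o_P(1).$$

For a unit vector $t$, write $t^TM_n^{-1/2}g_n=\sum_iv_{ni}^Ty_i^*$, where $v_{ni}=R_n^{-1}A_i^{1/2}X_iM_n^{-1/2}t$. Then $\sum_iv_{ni}^T\bar R_iv_{ni}=1$, so $\sum_i\|v_{ni}\|^2\le C$. Also $\max_i\|v_{ni}\|^2\le C\gamma_n^{(D)}$. Therefore
$$\sum_iE(|v_{ni}^Ty_i^*|^{2+\delta}\mid\mathcal F_{i-1})\le CY(\gamma_n^{(D)})^{\delta/2}\to0\quad\text{a.s.},$$
which implies the conditional Lindeberg condition.

The maximum in (C2)′ is nondecreasing in $n$, so $\mathcal V_i\le0$ a.s. Since $E\mathcal V_i=0$, this forces $\mathcal V_i=0$ a.s. Thus the conditional variances sum to one. These are the two hypotheses of the martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1], which gives $\sum_iv_{ni}^Ty_i^*\xrightarrow{d}N(0,1)$. The Cramér–Wold device completes the proof. □

## APPENDIX

**A.1.** The only property of $W_n=(w_{jk})$ used here is $0<W_n\le I$.

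PROOF OF PROPOSITION 1. Put $z_{ij}=L_nx_{ij}$ and $d_{ij}=\sigma_{ij}z_{ij}$, so that $d_{ij}^T$ is the $j$th row of $D_i$. Then

$$\|z_{ij}\|^2\le\tilde\gamma_n\to0,\qquad\sum_{i,j}\|d_{ij}\|^2\le\lambda_{\max}(R_n)\operatorname{tr}(L_nH_nL_n)=mp\,\pi_n.\tag{8}$$

For $\beta=\beta_0+L_nu$, let $s_{ij}=\sigma_{ij}(\beta)/\sigma_{ij}$ and $h_{ij}=(\mu_{ij}(\beta)-\mu_{ij})/\sigma_{ij}$. In this notation,

$$G_n(u)=\sum_{j,k}w_{jk}\sum_id_{ij}\,\frac{s_{ij}}{s_{ik}}\,(y_{ik}^*-h_{ik}).\tag{9}$$

The constants in the $O$-terms below are nonrandom and uniform in $n,i,j,k$ and $\|u\|\le r$. By $(\widetilde{\rm AH})$, the function $\ell=\frac12\log\dot\mu$ has uniformly bounded first and second derivatives between $\theta_{ij}=x_{ij}^T\beta_0$ and $\theta_{ij}+z_{ij}^Tu$. Taylor's formula for $\ell$, followed by the mean value theorem for $\mu$, gives

$$\log s_{ij}=\dot\ell(\theta_{ij})z_{ij}^Tu+O(\tilde\gamma_n),\qquad h_{ij}=d_{ij}^Tu\,\{1+O(\tilde\gamma_n^{1/2})\}.\tag{10}$$

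Hence $s_{ij}/s_{ik}=1+b_{ijk}^Tu+O(\tilde\gamma_n)$, where $b_{ijk}=\dot\ell(\theta_{ij})z_{ij}-\dot\ell(\theta_{ik})z_{ik}$ is nonrandom, does not depend on $u$, and has norm $O(\tilde\gamma_n^{1/2})$. Consequently,
$$\frac{s_{ij}}{s_{ik}}(y_{ik}^*-h_{ik})=y_{ik}^*-d_{ik}^Tu+y_{ik}^*\,b_{ijk}^Tu+O\big(\tilde\gamma_n|y_{ik}^*|+\tilde\gamma_n^{1/2}\|d_{ik}\|\big).$$
When this is inserted in (9), the first two terms give exactly $G_n(0)-J_nu$. Since $|w_{jk}|\le1$,
$$\rho_n(r)\le C\sum_{j,k}\Big\{\Big\|\sum_iy_{ik}^*\,d_{ij}b_{ijk}^T\Big\|+\tilde\gamma_n\sum_i\|d_{ij}\|\,|y_{ik}^*|+\tilde\gamma_n^{1/2}\sum_i\|d_{ij}\|\,\|d_{ik}\|\Big\}.$$
The variables $(y_{ik}^*)_i$ are orthonormal in $L^2$. Bounding the spectral norm by the Frobenius norm, we see that the first term has second moment at most $\sum_i\|d_{ij}\|^2\|b_{ijk}\|^2$. We apply the Cauchy–Schwarz inequality to the other two terms and use (8):
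$$E\rho_n(r)\le C\big\{(\pi_n\tilde\gamma_n)^{1/2}+(n\pi_n)^{1/2}\tilde\gamma_n+\pi_n\tilde\gamma_n^{1/2}\big\}.$$
This tends to zero by $(\widetilde{\rm C}_w)$, because $\pi_n\ge1$. □

PROOF OF PROPOSITION 2. Let $\mathcal S\subseteq\mathbb R^{nm}$ be the span of the vectors $(QD_iu)_{i\le n}$, where $Q$ ranges over all $m\times m$ matrices and $u$ over $\mathbb R^p$. This space is nonrandom, and by bilinearity its dimension is at most $m^2p$. Let $e=(e_i)_{i\le n}$ be the orthogonal projection of $(y_i^*)_{i\le n}$ on $\mathcal S$. The covariance matrix of $(y_i^*)_{i\le n}$ is block diagonal with blocks $\bar R_i\le mI$, so $E\|e\|^2\le m^3p$.

Put $q=u_n^{*T}J_nu_n^*=u_n^{*T}G_n(0)$. For every outcome, the vector $(W_nD_iu_n^*)_{i\le n}$ belongs to $\mathcal S$, and its squared norm is at most $q$ because $W_n^2\le W_n$. Hence
$$q=\sum_i(W_nD_iu_n^*)^Ty_i^*=\sum_i(W_nD_iu_n^*)^Te_i\le q^{1/2}\|e\|,$$
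and $q\le\|e\|^2$. □

**A.2.** In this part, the notation of Appendix A.1 refers to the case $\widetilde{\mathcal R}_n=R_n=I$, in which $\kappa_n=\pi_n=1$.

PROOF OF PROPOSITION 3. Two roots $\beta,\beta'$ of the working independence equation satisfy
$$\sum_{i,j}x_{ij}^T(\beta-\beta')\{\mu(x_{ij}^T\beta)-\mu(x_{ij}^T\beta')\}=0.$$
They coincide, since $\mu$ is strictly increasing and the $x_{ij}$ span $\mathbb R^p$. Theorem 1, applied with identity matrices, thus gives $L_n^{-1}(\tilde\beta_n-\beta_0)=O_P(1)$.

Let $\mathcal R_n(\beta)=n^{-1}\sum_iy_i^*(\beta)y_i^*(\beta)^T$. By (10), uniformly on $B_n^{\rm indep}(r)$,
$$y_{ij}^*(\beta)=(y_{ij}^*-h_{ij})/s_{ij}=y_{ij}^*+O\big(\tilde\gamma_n^{1/2}|y_{ij}^*|+\|d_{ij}\|\big).$$
By (8), the supremum of $n^{-1}\sum_i\|y_i^*(\beta)-y_i^*\|^2$ over this set has expectation $O(\tilde\gamma_n+n^{-1})$. The Cauchy–Schwarz inequality then gives

$$E\sup_{\beta\in B_n^{\rm indep}(r)}\|\mathcal R_n(\beta)-\mathcal R_n(\beta_0)\|\to0.\tag{11}$$

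Next, each entry of $\mathcal R_n(\beta_0)-\bar{\bar R}_n-n^{-1}\sum_i\mathcal V_i$ is an average of martingale differences $\zeta_i$. By (C1), these are bounded in $L^a$, where $a=1+\delta/2\in(1,2]$. The average tends to zero by the inequality $E|\sum_i\zeta_i|^a\le2\sum_iE|\zeta_i|^a$ of von Bahr and Esseen (1965). With (C2), we get $\mathcal R_n(\beta_0)-\bar{\bar R}_n\to0$ in probability, and also in $L^1$ since the sequence is bounded in $L^a$.

Together with (11) and the bound on $\tilde\beta_n$, this proves the first assertion. The second follows because (11) remains true with $r=r_n$ if $r_n\to\infty$ slowly enough. □

**A.3.** We verify the assertions of Example 1.

*The equations.* The responses have mean and variance one, as the model requires. The working independence equation is $2f(\beta)=0$, where
$$f(\beta)=\sum_ia_i\{\xi_i-\sinh(a_i\beta)\}.$$
Its unique root $\tilde\beta_n$ is an odd function of $\xi=(\xi_i)_{i\le n}$, has the sign of $\sum_ia_i\xi_i$, and satisfies

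$$n|\sinh\tilde\beta_n|\le\Big|\sum_ia_i\xi_i\Big|.\tag{12}$$

In particular, it is uniformly bounded and tends to zero in probability.

Put $s_i=\sinh(a_i\beta/2)$ and $c_i=\cosh(a_i\beta/2)$, with a tilde when $\beta=\tilde\beta_n$. For $T=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}$, direct calculation gives
$$TA_i(\beta)^{1/2}X_i=a_i\begin{pmatrix}s_i\\c_i\end{pmatrix},\qquad Ty_i^*(\beta)=\begin{pmatrix}c_i\eta_i-s_i\xi_i\\c_i\xi_i-s_i\eta_i-2s_i\end{pmatrix}.$$
Write $T\widetilde{\mathcal R}_nT^T=\begin{pmatrix}\nu&\omega\\\omega&\alpha\end{pmatrix}$. The event $F=\{\eta_i=0\text{ for all }i\}$ is independent of $\xi$ and has probability $\prod_{k\ge2}(1-k^{-2})=1/2$. On $F$,
$$\nu=\frac1n\sum_i\tilde s_i^2\xi_i^2\le3\sinh^2\tilde\beta_n,\qquad\alpha=\frac1n\sum_i(\tilde c_i\xi_i-2\tilde s_i)^2,$$
and the last average tends to one in probability.

*The hypotheses.* Conditions $(\widetilde{\rm AH})$, $({\rm C})^{\rm indep}$ and (C2) are immediate. Condition (C1) holds with $\delta=2/9$, because $E|\eta_i|^{20/9}=1$.

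Replacing $\xi$ by $-\xi$ changes the sign of $\omega$, so $E\omega=0$. The eigenvalues of $R_n$ are therefore $2E\nu$ and $2E\alpha$. Both are bounded, since $\tilde\beta_n$ is. Restricting to $F$ gives $E\alpha\ge1/4$ for large $n$. Conditioning on $\xi$ gives $E\nu\ge n^{-1}\sum_iE\eta_i^2\ge(n+1)^{-1/5}$. Thus $\pi_n$ and $\tilde\tau_n$ are $O(n^{1/5})$, $H_n\ge n/C$ and $\tilde\gamma_n=O(n^{-4/5})$. Conditions $(\tilde{\rm I}_w)$ and $(\widetilde{\rm C}_w)$ follow.

For invertibility, condition on all the $\eta_i$, on $\xi_1+\xi_3$ and on the other $\xi_i$. This fixes $\tilde\beta_n$, while $\xi_1-\xi_3$ has a conditional density. The determinant of the two vectors $y_i-\mu_i(\tilde\beta_n)$, $i=1,3$, is affine in $\xi_1-\xi_3$. Its slope is a nonzero multiple of $2+\eta_1+\eta_3-2\cosh\tilde\beta_n$, which is almost surely nonzero because $\tilde\beta_n$ has no atoms. Since $A_1(\beta)=A_3(\beta)$, the matrix $\widetilde{\mathcal R}_n$ has rank two almost surely.

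*Absence of roots.* On $F$, inverting $T\widetilde{\mathcal R}_nT^T$ and using $c_i^2=1+s_i^2$, we find

$$(\alpha\nu-\omega^2)\,\tilde g_n(\beta)=-(\alpha-\nu)\sum_ia_is_i^2\xi_i+2\omega\sum_ia_is_i^2+\nu f(\beta).\tag{13}$$

Let $U$ and $V$ be the sums of $n^{-1/2}\xi_i$ over the odd and the even $i\le n$, respectively. They converge in law to independent $N(0,1/2)$ variables. With $\varepsilon=1/100$, the probability of the event
$$F\cap\{|\alpha-1|\le1/10,\ V<-1,\ 0<U+2V<\varepsilon\}$$
therefore has a positive limit. We work on this event. By (12), $0<\sinh\tilde\beta_n\le\varepsilon n^{-1/2}$. Hence $\alpha-\nu\ge4/5$ and $|\omega|\le(\alpha\nu)^{1/2}\le2\varepsilon n^{-1/2}$.

Put $S=n^{1/2}\sinh^2\beta$. Since $U+8V\cosh^2(\beta/2)\le-5\cosh^2(\beta/2)$,
$$-\sum_ia_is_i^2\xi_i=-n^{1/2}\sinh^2(\beta/2)\{U+8V\cosh^2(\beta/2)\}\ge\tfrac54S.$$
So the first term on the right of (13) is at least $S$. The second is at least $-8\varepsilon S$, because $\sum_ia_is_i^2\le2n\sinh^2\beta$. The third is nonnegative for $\beta\le\tilde\beta_n$. For $\beta>\tilde\beta_n$ we have $f(\beta)\ge-2n\sinh2\beta\ge-4n\coth(\tilde\beta_n)\sinh^2\beta$, and so
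$$\nu f(\beta)\ge-12n\sinh(\tilde\beta_n)\cosh(\tilde\beta_n)\sinh^2\beta\ge-24\varepsilon S.$$
The right side of (13) is thus at least $(1-32\varepsilon)S>0$ for $\beta\ne0$. At $\beta=0$ it equals $\nu f(0)>0$. Since $\alpha\nu-\omega^2>0$, the function $\tilde g_n$ is positive on all of $\mathbb R$. □
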